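\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathbb V}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Brachistochrones in Non-Stationary Spacetimes]{Travel Time Brachistochrones in Non-Stationary Spacetimes: Rigidity, Non-Existence and Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A travel time brachistochrone is a stationary point of the proper time that a particle needs to slide without friction from an event to an observer. The global theory of these curves has been confined to stationary spacetimes. We treat arbitrary observer fields, in any dimension at least three. First, we determine when the brachistochrones obey a second order differential equation: the only local models are stationary spacetimes and generalized Robertson--Walker spacetimes. Second, we construct arbitrarily small perturbations of Minkowski spacetime in which no brachistochrone reaches a distant observer. Third, we show that Morse theory is restored when the space of trial paths is completed with rapidly oscillating slides. Under completeness assumptions we prove the Morse relations in this space, we show that a regular nondegenerate brachistochrone contributes to them through its Morse index, and we obtain infinitely many generalized brachistochrones when space is not contractible.
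\end{abstract}

\maketitle

\section{Introduction: the Brachistochrone Problem without a Conservation Law}

In 1696 Johann Bernoulli asked for the frictionless slide that carries a heavy particle between two points in the least time. His solution, like most later ones, starts from the conservation of energy. The speed is a function of the position, so the travel time is a length, and the brachistochrones are the geodesics of a conformal metric.

The relativistic theory rests on the same idea. After the first studies \cite{GB,Ka}, Perlick \cite{Pe} found the brachistochrone equation in stationary spacetimes of splitting type. Giannoni, Piccione and Verderesi \cite{GPV} treated general stationary spacetimes, and existence and multiplicity were studied in \cite{GP}. Giannoni, Piccione and Tausk \cite{GPT} then proved an index theorem and the Morse relations. In this theory a timelike Killing field supplies the conserved energy.

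The problem itself needs no symmetry. Let $(\M,g)$ be a smooth Lorentzian manifold of dimension $n+1\ge3$, write $g=\ip\cdot\cdot$, and let $U$ be a future unit timelike vector field. Its integral lines are the \emph{observers}. Fix an event $p$, an observer $\gamma$ not through $p$, and a number $k>1$. A \emph{trial path} is a future timelike curve $\sigma:[0,T]\to\M$ of Sobolev class $H^2$, nowhere tangent to $U$, such that
\begin{gather}
\sigma(0)=p,\qquad \sigma(T)\in\gamma,\qquad \ip{\dot\sigma(0)}U=-k,\\
\ip{\dot\sigma}{\dot\sigma}=-1,\qquad \ip{\nabla_{\dot\sigma}\dot\sigma}U=0.\label{eq:constraint}
\end{gather}
The last condition says that the slide is at rest for the observers and exerts no friction. A \emph{brachistochrone} is a stationary point of the travel time $T$ among trial paths. Up to the parameterization and the normalization of $k$, this is the problem posed in \cite[\S1]{GPT}.

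The non-stationary case is left open there. As reported in \cite{GPT}, Perlick and Piccione \cite{PP} obtained a system for the brachistochrones and their Lagrange multipliers, but it remained undecided whether the curves obey a second order equation. We know of no existence or multiplicity theory in this case. Our results are the following.

\begin{itemize}
\item If the brachistochrones obey a second order equation, then near each point of an open dense set either $U$ is parallel to a Killing field, or $g=-\dd t^2+R(t)^2g_0$ and $U=\partial_t$. In both models such an equation does hold (Theorem~\ref{thm:rigidity}).
\smallskip
\item The classical existence theory fails. There are metrics, arbitrarily $C^\infty$-close to the Minkowski metric and equal to it outside a time slab, for which no brachistochrone joins $p$ to a distant observer. The absence of minimizers is stable under perturbation (Theorem~\ref{thm:none}).
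\smallskip
\item On a natural completion of the space of trial paths, the Morse relations hold for arbitrary $U$, under a compactness assumption and provided that the particle does not arrive at rest. If every slide can be traversed, the completion has the homology of a path space of the manifold of observers. If moreover this manifold is not contractible, there are generalized brachistochrones with arbitrarily large travel time (Theorem~\ref{thm:morse}).
\smallskip
\item A nondegenerate brachistochrone satisfying a strict Weierstrass condition enters these relations through its Morse index (Theorem~\ref{thm:index}). The condition is automatic in the two models above.
\end{itemize}

The source of the difficulty is that the speed depends on the whole history of the particle. When the observers have shear, the rate at which it gains energy is quadratic in its direction of motion. Thus it can gain energy by oscillating in a contracting direction, and the travel time is not lower semicontinuous as a function of the slide. We therefore record the first two moments of the direction of motion. The resulting space is not a manifold, but its sublevels are compact, and this replaces the Palais--Smale condition.

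The completion is an instance of the relaxed controls of Young, Filippov, Gamkrelidze and Warga (see \cite{Wa}), and we use the metric critical point theory of \cite{DM,Co1,Co2}. Morse theory for other classes of control systems appears in \cite{AV}, and a theorem of Serre type for affine systems in \cite{BL}. For a Newtonian problem without conservation of energy, minimizers are found in \cite{GG}. It is observed in \cite{CCT} that waiting can be advantageous in time-dependent navigation.

Section~\ref{sec:setup} introduces the spaces of paths, and Section~\ref{sec:first} computes the first variation. Sections~\ref{sec:ode} and~\ref{sec:none} prove rigidity and non-existence. Sections~\ref{sec:gen} and~\ref{sec:index} contain the local theory of generalized brachistochrones, and Section~\ref{sec:morse} the global theory. Appendix~\ref{sec:app} shows that allowing corners would not suffice.

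\section{The Spaces of Trial Paths}\label{sec:setup}

We assume that $\M=\R\times\M_0$, with $\M_0$ connected, and that the observers are the lines $\R\times\{x\}$, oriented by the first coordinate $t$. This can always be arranged locally, and globally if $\M$ is globally hyperbolic. Let $\pi$ be the projection onto $\M_0$, and put $q_0=\pi(p)$ and $\gamma=\R\times\{q\}$. Geodesics in $\M_0$ refer to a fixed auxiliary complete metric.

We identify vectors and covectors by $g$, and write $X^\perp$ for the component of $X$ in $U^\perp$. Put $a=\nabla_UU$ and $DX=\nabla_{X^\perp}U$, and let $K$ be the symmetric part of $D$. The symmetric part of $\nabla U$ is
\[
S=K-\tfrac12(U\otimes a+a\otimes U).
\]
A prime denotes the covariant derivative in proper time $\tau$. The velocity of a trial path is written
\[
u=\dot\sigma=\chi U+\rho e,\qquad \chi=\cosh\theta,\quad\rho=\sinh\theta,\quad e\in U^\perp,\quad|e|=1,
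\]
with $\theta>0$. The second condition in \eqref{eq:constraint} becomes
\begin{equation}\label{eq:energy}
\chi'=-S(u,u),\qquad\text{that is,}\qquad\theta'=-\chi\,a(e)-\rho\,K(e,e).
\end{equation}

Let $\Z$ be the product of the orthonormal frame bundle of $U^\perp$ with the line $\{\theta\in\R\}$. We transport frames by the connection that $\nabla$ induces on $U^\perp$, and we identify $e$ with its components in the frame. For $e\in S^{n-1}$ let $X_e$ be the vector field on $\Z$ given by the horizontal lift of $\chi U+\rho e$ together with \eqref{eq:energy}. It is a polynomial of degree two in $e$, hence a linear function of
\[
j(e)=(1,e,e\otimes e)\in\V=\R\times\R^n\times\mathrm{Sym}^2\R^n.
\]
This defines $X_\nu$ for all $\nu\in\V$. Fix $z_0\in\Z$ over $p$ with $\theta>0$ and $\chi=k$. For $\alpha\in L^2([0,1],\V)$ let $z_\alpha$ solve
\[
\dd z/\dd s=X_{\alpha(s)}(z),\qquad z(0)=z_0,
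\]
and put $E(\alpha)=\pi(z_\alpha(1))\in\M_0$.

\begin{lemma}\label{lem:end}
The domain of $E$ is open, and $E$ is smooth. Given $\Lambda\in T^*_{E(\alpha)}\M_0$, let $\psi$ be the covector field along $z_\alpha$ with $\psi(1)=\pi^*\Lambda$ whose pairing with each solution of the linearized equation is constant. Then
\begin{equation}\label{eq:dE}
\Lambda\big(\dd E(\alpha)\beta\big)=\int_0^1\psi(s)\big(X_{\beta(s)}\big)\,\dd s.
\end{equation}
If $\alpha_i$ converges weakly to a point $\alpha$ of the domain, then $\alpha_i$ is eventually in the domain and $z_{\alpha_i}\to z_\alpha$ uniformly. In a chart, $\dd E(\alpha_i)\to\dd E(\alpha)$ and $\dd^2E(\alpha_i)\to\dd^2E(\alpha)$ in norm, and the bilinear map $\dd^2E(\alpha)$ is sequentially weakly continuous.
\end{lemma}

\begin{proof}
These are standard properties of systems that are linear in the control \cite[Ch.~8]{ABB}. Uniform convergence follows from the Ascoli theorem and uniqueness. It applies also to the first and second variational equations, whose solutions give the bounded integral kernels of $\dd E$ and $\dd^2E$.
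\end{proof}

We write $H_s(e)=\psi(s)(X_e)$. The trial paths correspond to the controls $\alpha=Tj(e)$ with $e\in H^1([0,1],S^{n-1})$, $E(\alpha)=q$ and $\theta>0$; here $\tau=Ts$.

\begin{definition}
Let $\mathcal C$ be the convex hull of $j(S^{n-1})$. Let $\U$ be the convex set of controls $\alpha=T\nu$ with $T=T(\alpha)>0$ and $\nu:[0,1]\to\mathcal C$ measurable, with the distance
\[
d(\alpha,\beta)=\max_s\Big|\int_0^s(\alpha-\beta)\Big|.
\]
The space of \emph{generalized trial paths} is $\G=\{\alpha\in\U:E(\alpha)=q\}$.
\end{definition}

Thus $\nu(s)$ records the first two moments of a probability measure on directions. Along a generalized path $\theta$ may vanish and change sign. The function $T$ is $1$-Lipschitz, and on its sublevels $d$ induces the weak topology of $L^2$.

The primitive of $\alpha\in\U$ is a curve in $\V$ whose first coordinate is proper time, and it is uniformly Lipschitz in that coordinate. Hence truncation and concatenation, followed by reparameterization proportional to proper time, are continuous for $d$. Appending a path of duration $\delta$ moves $\alpha$ by at most $C\delta$. Here and below $C$ and $c_0$ denote positive constants.

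A \emph{slide} is a piecewise smooth curve $c$ in $\M_0$. Start from a state over $c(0)$ with $\theta\ne0$, and let $\xi\in U^\perp$ be the vector at the current event that projects onto $\dot c$. The particle follows $c$ when
\begin{equation}\label{eq:slide}
\frac{\dd z}{\dd s}=\frac{|\xi|}{|\rho|}\,X_{\pm\xi/|\xi|}(z),\qquad \frac{\dd\tau}{\dd s}=\frac{|\xi|}{|\rho|},\qquad\pm=\operatorname{sign}\theta .
\end{equation}
We say that $c$ \emph{can be traversed} if the solution exists up to the end of $c$ with $\theta\ne0$. The map $\xi\mapsto|\xi|\,j(\pm\xi/|\xi|)$, extended by zero, is Lipschitz. So the traversal of a broken geodesic depends continuously on its vertices and on the initial state, even if some sides degenerate. From a compact set of states with $\theta\ne0$, every short geodesic can be traversed, in a time at most $C$ times its length.

\begin{proposition}\label{prop:dense}
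Every $\alpha\in\G$ along which $\theta>0$ is a limit in $\G$ of smooth trial paths.
\end{proposition}

\begin{proof}
Replace $\nu$ by its averages on short intervals, and write each average as a convex combination of points $j(e)$. This exhibits $\alpha$ as a weak limit of controls $Tj(e_i)$ with $e_i$ piecewise constant. Since $S^{n-1}$ is connected, we may take $e_i$ smooth instead. For large $i$ the trajectories have $\theta>0$, and they project to smooth regular curves $c_i$ with bounded derivatives, ending at points $q_i\to q$. Choose diffeomorphisms $\varphi_i$, supported near $q$ and converging to the identity in $C^1$, with $\varphi_i(q_i)=q$. By Gronwall's inequality for \eqref{eq:slide}, the slides $\varphi_i\circ c_i$ can be traversed, and the traversals converge to $\alpha$.
\end{proof}

\section{The Lagrange Multipliers and the First Variation}\label{sec:first}

Along a trial path let $W=\{u,U\}^\perp$; a subscript $W$ denotes orthogonal projection. The acceleration $A=u'$ lies in $W$. Define $B$ and $\Gamma$, as functions of $u$, by
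\[
B=(\nabla_uU)_W=(\chi a+\rho De)_W,\qquad
\ip\Gamma X=2(\nabla_uS)(u,X)-(\nabla_XS)(u,u).
\]
The following is our form of the multiplier system; compare \cite{PP}.

\begin{proposition}\label{prop:mult}
The trial paths form a Hilbert manifold. A trial path is a brachistochrone if and only if there are functions $\mu,\ell$ and a vector field $P$ along it such that
\begin{gather}
P=2\mu Su-\ell u+\mu'U,\label{eq:P}\\
\ip{P'}X=\mu(\nabla_XS)(u,u)+\mu'\ip u{\nabla_XU}\quad\text{for all }X,\label{eq:adj}\\
\mu=0,\qquad\mu'=-\chi/\rho^2,\qquad\ell=-1/\rho^2\qquad\text{at }\tau=T.\label{eq:term}
\end{gather}
Given \eqref{eq:P}, equation \eqref{eq:adj} is equivalent to
\begin{equation}\label{eq:EL}
\mu''U+2\mu'\nabla_uU+\mu(\Gamma+2SA)=\ell'u+\ell A.
\end{equation}
Moreover $P(T)=e/\rho$, and
\begin{equation}\label{eq:H}
\ell-\mu'\chi+\mu S(u,u)\equiv1.
\end{equation}
\end{proposition}

\begin{proof}
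Fix $\Lambda\in T_q^*\M_0$. For any $P$ and $\mu$ there is a unique decomposition $P-2\mu Su=-\ell u+\beta U+V$ with $V\in W$. The equations $\mu'=\beta$ and \eqref{eq:adj} form a linear system for $(P,\mu)$. Solve it with $P(T)=\pi^*\Lambda$ and $\mu(T)=0$.

A variation $(\xi,\eta)$ of $(\sigma,\chi)$ with $T$ fixed satisfies
\[
\ip{\xi'}u=0,\qquad\ip{\xi'}U+\ip u{\nabla_\xi U}=-\eta,\qquad
\eta'=-(\nabla_\xi S)(u,u)-2S(u,\xi').
\]
Substitution gives
\begin{equation}\label{eq:pair}
\big(\ip P\xi+\mu\eta\big)'=\ip V{\xi'}.
\end{equation}
The vector $(\xi')_W$ is $\rho\,\delta e$ plus a term linear in the variation of the state, so it can be prescribed arbitrarily. Hence $\Lambda\circ\dd E$ vanishes on all variations of $e$ if and only if $V\equiv0$, that is, if and only if \eqref{eq:P} holds.

Assume this. Differentiating \eqref{eq:P} and using $2S(u,X)-\ip u{\nabla_XU}=\ip{\nabla_uU}X$ turns \eqref{eq:adj} into \eqref{eq:EL}. By \eqref{eq:pair}, $\psi$ is the pull-back of $P+\mu\,\dd\chi$ to $\Z$. So $H_s(e(s))=\ip Pu-\mu S(u,u)$, which is the left side of \eqref{eq:H}. The product of \eqref{eq:EL} with $u$ shows that this is a constant $h$. By \eqref{eq:dE}, $h$ is the value of $\Lambda\circ\dd E$ on the variation $\delta T=1$, $\delta e=0$.

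If $h=0$, then $P(T)$ is orthogonal to $u$, $U$ and $W$, so $\Lambda=0$. Thus $(T,e)\mapsto E(Tj(e))$ is a submersion at every trial path. By the multiplier rule, $\sigma$ is stationary if and only if $V\equiv0$ and $h=1$ for some $\Lambda$. At $\tau=T$ the conditions $\mu=0$, $\ip PU=0$ and $h=1$ are equivalent to \eqref{eq:term}, and they give $P=e/\rho$.
\end{proof}

\begin{lemma}\label{lem:noether}
If $Y$ is a Killing field with $[Y,U]=0$, then $\ip PY$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:adj},
\[
\ip PY'=\mu(\mathcal L_YS)(u,u)+\mu'\big(\ip u{\nabla_UY}+\ip U{\nabla_uY}\big)-\ell\ip u{\nabla_uY},
\]
and each of the three terms vanishes.
\end{proof}

\section{The Spacetimes with a Second Order Brachistochrone Equation}\label{sec:ode}

Let $O\subset\M$ be open. We say that the brachistochrones in $O$ \emph{obey a second order equation} if there is a map $\mathcal F$ such that $\nabla_{\dot\sigma}\dot\sigma=\mathcal F(\sigma,\dot\sigma)$ on $[0,T]$ for every smooth brachistochrone contained in $O$, whatever its data $p,\gamma,k$. No regularity of $\mathcal F$ is assumed. The stationary equation of \cite{GPT} has this form, since the conserved energy in its coefficients is a function of $\dot\sigma$.

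Consider the two conditions
\begin{align*}
\text{(S)}\qquad&K=0,\quad\dd a=0;\\
\text{(RW)}\qquad&a=0,\quad D=\vartheta\,\mathrm{Id}\text{ on }U^\perp,\quad\dd\vartheta|_{U^\perp}=0.
\end{align*}
Their meaning is classical. Under (S) we have locally $a=\dd\log N$, and $NU$ is Killing. Under (RW) we have locally $U=-\dd t$ as a covector, so $g=-\dd t^2+g_t$ with $\partial_tg_t=2\vartheta(t)g_t$. This is a generalized Robertson--Walker metric $-\dd t^2+R(t)^2g_0$, with $U=\partial_t$. Both converses are immediate.

\begin{theorem}[Rigidity]\label{thm:rigidity}
If the brachistochrones in $O$ obey a second order equation, then every point of an open dense subset of $O$ has a neighborhood on which {\rm(S)} or {\rm(RW)} holds. If moreover $O$ is connected and $g,U$ are analytic, one of the two conditions holds on all of $O$.

Conversely, if {\rm(S)} or {\rm(RW)} holds on $O$, then every brachistochrone in $O$ satisfies
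\begin{equation}\label{eq:ode}
A=2\chi B.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the only possible equation.} The $W$-component of \eqref{eq:EL} is
\begin{equation}\label{eq:W}
\ell A-2\mu(SA)_W=2\mu'B+\mu\Gamma_W.
\end{equation}
Near the values \eqref{eq:term} this can be solved for $A\in W$, and the other two components of \eqref{eq:EL} can be solved for $\mu''$ and $\ell'$. We get a smooth differential system for $(\sigma,u,\mu,\mu',\ell)$. Integrating it backwards shows that every future unit vector $u\neq U$ over $O$ is the final velocity of a short smooth brachistochrone. At its endpoint \eqref{eq:W} gives $A=2\chi B$. So, if a second order equation holds, it is \eqref{eq:ode}. Assume this in Steps 2--4.

\smallskip
\emph{Step 2: two identities.} Put $y=\chi\ell-\mu'$ and
\[
\kappa=\frac{\chi'}\chi=-\frac{S(u,u)}\chi,\qquad G=\Gamma_W+4\chi(SB)_W,\qquad J=\ip\Gamma U+4\chi S(B,U).
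\]
Equation \eqref{eq:W} and the product of \eqref{eq:EL} with $U$ become
\begin{equation}\label{eq:y}
2yB=\mu G,\qquad y'=\kappa(y+\mu')-\mu J.
\end{equation}
At the endpoint $y=\mu=0$ and $\mu'\ne0$, so $y/\mu\to\kappa$. Since the final velocity is arbitrary,
\begin{equation}\label{eq:C1}
G=2\kappa B\qquad\text{for all }u.
\end{equation}
Hence $(y-\kappa\mu)B=0$ along the curve. If $B\ne0$ at the endpoint, then $y=\kappa\mu$ near it, and \eqref{eq:y} gives $\mu(\kappa'-\kappa^2+J)=0$. Divide by $\mu$, pass to the endpoint, and use $\kappa'=\chi''/\chi-\kappa^2$. We obtain, for all $u$ with $B(u)\ne0$,
\begin{equation}\label{eq:C2}
2S(u,u)^2=\chi\chi''+\chi^2J,\qquad\text{where }\ \chi''=-(\nabla_uS)(u,u)-4\chi S(B,u).
\end{equation}

\smallskip
\emph{Step 3: the set where $K\ne0$.} Fix an event and a direction $e$; this fixes $W$. Suppose that $a_W$ and $(De)_W$ are not both zero. Then $B\ne0$ for all but at most one value of $\theta>0$. Both sides of \eqref{eq:C2} are homogeneous polynomials of degree four in $(\chi,\rho)$. They agree on an arc of the hyperbola $\chi^2-\rho^2=1$, hence identically. Evaluating at $(\chi,\rho)=(0,1)$ gives $K(e,e)=0$.

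If $K\ne0$ at the event, then $K(e,e)\ne0$ for a dense set of directions. So $a$ and $De$ are parallel to $e$ for every $e$. As $n\ge2$, this forces $a=0$ and $D=\vartheta\,\mathrm{Id}$. On any open set where these two identities hold, $S=\vartheta(g+U\otimes U)$, and differentiation gives
\begin{equation}\label{eq:GRW}
B=0,\qquad\ip\Gamma w=-\rho^2\,\dd\vartheta(w)\quad(w\in W).
\end{equation}
Now \eqref{eq:C1} yields (RW) on the open set $\{K\ne0\}$.

\smallskip
\emph{Step 4: the interior of $\{K=0\}$.} Here $2S=-(U\otimes a+a\otimes U)$. So $S$ vanishes on $W\times W$, $S(u,u)=\chi a(u)$ and $\kappa=-a(u)$. For $w\in W$,
\begin{align*}
2(\nabla_uS)(u,w)&=-\chi a(u)a(w)+\chi(\nabla_ua)(w)-a(u)\ip Bw,\\
(\nabla_wS)(u,u)&=-a(u)\ip{\nabla_wU}u+\chi(\nabla_wa)(u),
\end{align*}
and $\ip{\nabla_wU}u=2S(u,w)-\ip Bw=\chi a(w)-\ip Bw$. Therefore
\begin{equation}\label{eq:rigid}
\ip\Gamma w=\chi\,\dd a(u,w)+2\kappa\ip Bw.
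\end{equation}
By \eqref{eq:C1}, $\chi\,\dd a(U,w)+\rho\,\dd a(e,w)=0$ for all $\theta>0$ and all orthogonal $e,w\in U^\perp$. Thus $\dd a=0$, and (S) holds.

The open sets of Steps 3 and 4 have dense union. In the analytic case (S) and (RW), with $\vartheta=\operatorname{tr}K/n$, are analytic identities, so they extend from an open set to $O$.

\smallskip
\emph{Step 5: the converse.} Assume (S). Lemma~\ref{lem:noether}, applied to the local Killing fields $NU$, gives $\ip PU\equiv0$. By \eqref{eq:P} this means $\mu'+\kappa\mu=\chi\ell$, and then \eqref{eq:H} gives
\begin{equation}\label{eq:ellS}
\ell\equiv-1/\rho^2.
\end{equation}
By \eqref{eq:rigid}, equation \eqref{eq:W} reads $\ell A=2(\mu'+\kappa\mu)B=2\chi\ell B$, which is \eqref{eq:ode}.

Assume (RW). Then \eqref{eq:P} and \eqref{eq:adj} give
\begin{equation}\label{eq:ellRW}
P^\perp=(2\mu\vartheta-\ell)\rho e,\qquad\big((P^\perp)'\big)^\perp=-\chi\vartheta P^\perp.
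\end{equation}
So $P^\perp$ never vanishes, and $2\mu\vartheta-\ell>0$. By \eqref{eq:W} and \eqref{eq:GRW}, $A=0=2\chi B$.
\end{proof}

\section{Spacetimes without Long Brachistochrones}\label{sec:none}

\begin{theorem}[Non-existence]\label{thm:none}
There are metrics $g_\varepsilon=-\dd t^2+g_{\varepsilon,t}$ on $\R\times\R^n$, $0<\varepsilon<\varepsilon_0$, which are invariant under spatial translations, equal the Minkowski metric outside $\{0\le t\le2\}$, converge to it in $C^\infty$ as $\varepsilon\to0$, and have the following property. Let $U=\partial_t$ and $p=(0,0)$. For every $\varepsilon$ and every $k>1$ there is $T_*$ such that:
\begin{enumerate}
\item no brachistochrone from $p$ has travel time $T\ge T_*$; in particular, none reaches an observer outside a bounded set;
\item for every $T^*>T_*$, all metrics sufficiently $C^2$-close to $g_\varepsilon$ on a suitable compact set, with $U$ parallel to $\partial_t$, have no brachistochrone from $p$ with $T_*\le T\le T^*$.
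\end{enumerate}
\end{theorem}

Every observer is reached by trial paths of $g_\varepsilon$. So by (2) there is an open set of metrics for which the infimum of the travel time to a fixed distant observer is not attained. By (1), the quotient by a large lattice has $\M_0=\mathbb T^n$ and observers reached by no brachistochrone, whereas the stationary theory would predict infinitely many.

The idea is that on a long trip energy is so valuable that the particle must follow the direction of contraction. If this direction makes half a turn, the particle is left heading the wrong way, and it cannot recover continuously.

\begin{lemma}\label{lem:turn}
Let $v,e,f:[0,3]\to\R^n$ and $b,m:[0,3]\to\R$ be continuous, with $|e|=|f|=1$, $b(0)=b(3)=0$ and
\begin{equation}\label{eq:turn}
v=b\,(f\cdot e)f+m\,e.
\end{equation}
Suppose that $|b|>3|v|$ on $[1,2]$. Suppose that on $[0,1]$ and on $[2,3]$ the vector $v$ is neither parallel nor orthogonal to $f$, and that $v\cdot f$ has opposite signs on these two intervals. If $b\le0$, then $m(0)$ and $m(3)$ are negative. If $b\ge0$, they are positive.
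\end{lemma}

\begin{proof}
Let the subscript $\perp$ denote the component orthogonal to $f$. Then
\[
v\cdot f=(b+m)\,e\cdot f,\qquad v_\perp=m\,e_\perp.
\]
So $m$ and $b+m$ do not vanish on the outer intervals. Let $b\le0$, and suppose that $m(0)>0$. Then $b+m>0$ on $[0,1]$, so $m>3|v|$ and $|e_\perp|<1/3$ at time $1$.

On $[1,2]$ we cannot have $|e_\perp|=1/\sqrt2$, since that would give $|b|\le|m|+|b+m|\le2\sqrt2\,|v|$. Hence $e\cdot f$ keeps its sign there, and $|b+m|\le\sqrt2\,|v|$. It follows that $m(2)>0$. Since $v\cdot f$ has changed sign, $b(2)+m(2)<0$. These two signs persist until time $3$, where $b=0$, a contradiction.

So $m(0)<0$, and reversing time gives $m(3)<0$. For $b\ge0$, change the signs of $v$, $b$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Let $f_1,\dots,f_n$ be the standard basis, and $f_{n+1}=(f_1+\dots+f_n)/\sqrt n$. Each unit vector $v$ satisfies $0<|v\cdot f_i|<1$ for some $i$. By compactness there is $\delta>0$ such that we can always achieve $\delta\le|v\cdot f_i|\le1-\delta$.

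For each $i$ choose in $]0,1[$ two adjacent closed intervals $I_i^-$ and $I_i^+$, the different pairs being disjoint. Define $K_0(t)=\pm\phi(t)f(t)\otimes f(t)$ on $I_i^\pm$, and $K_0=0$ elsewhere. Here $\phi\ge0$ is smooth, vanishes near the ends of each interval, and equals $1$ on its middle third. The unit vector $f$ is smooth on each interval, and equals $f_i$ on the first third and $-f_i$ on the last third.

Solve $\dd F/\dd t=\varepsilon K_0F$ with $F(0)=\mathrm{Id}$, and put $g_{\varepsilon,t}=|F(t)\,\dd x|^2$ for $t\le1$. On $[1,2]$ return to the Euclidean metric by convex interpolation with a fixed cutoff. Then $a=0$. For $t\le1$, in the orthonormal coframe $F\,\dd x$, the tensor $K$ has the matrix $\varepsilon K_0$.

By \eqref{eq:energy}, $\dd\log\rho/\dd t=-K(e,e)$. So $\rho$ and $1/\rho$ are bounded on all trial paths, and the distance covered is at most $CT$.

Consider a brachistochrone with $T$ large. By Lemma~\ref{lem:noether} the components $\ip P{\partial_{x_i}}$ form a constant vector $v_0$, and $|v_0|=1/\rho(T)$. For $t\le1$ the orthonormal components of $P^\perp$ are $v(t)=(F(t)^{\mathsf T})^{-1}v_0$, and \eqref{eq:P} gives
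\begin{equation}\label{eq:v}
v=2\mu\rho\,\varepsilon K_0e-\ell\rho\,e.
\end{equation}
On $I_i^\pm$ this is \eqref{eq:turn}, with $b=\pm2\varepsilon\mu\rho\phi$ and $m=-\ell\rho$.

In the flat region $t\ge2$ the vector $P$ is constant and orthogonal to $U$, so \eqref{eq:P} and \eqref{eq:H} give $\mu'=-\chi/\rho^2$. The path enters this region at a proper time at most $2$. Thus $\mu\ge c_0(T-2)$ at $t=2$. For $t\le2$ we have $\ell=2\mu K(e,e)-\ip Pe/\rho$, with $\ip Pe$ bounded, so \eqref{eq:H} gives $|\mu'|\le C(1+|\mu|)$. Hence $\min_{0\le t\le2}\mu\to+\infty$ as $T\to\infty$, uniformly over all brachistochrones. Choose $T_*$ so that $T\ge T_*$ implies $\mu>0$ on $\{0\le t\le 2\}$ and $|b|>4|v|$ on all the middle thirds.

Choose $i$ with $\delta\le|v_0\cdot f_i|/|v_0|\le1-\delta$. If $\varepsilon_0$ is small, $v(t)$ satisfies the same inequalities with $\delta/2$ in place of $\delta$. Then Lemma~\ref{lem:turn} applies on both $I_i^-$ and $I_i^+$. At their common endpoint the continuous function $m$ is both negative and positive. This proves (1).

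For (2), consider metrics tending to $g_\varepsilon$ in $C^2$ on a large compact set. Trial paths with $T\le T^*$ stay in that set, with $\rho$ and $1/\rho$ bounded. The linear system for $(P,\mu)$ has bounded coefficients and bounded final data, so $P,\mu,\mu',\ell$ are bounded. Therefore each identity used above holds up to an error that tends uniformly to zero. Define $v$ by \eqref{eq:v}, reading $e$ in the frame obtained by orthonormalization. It is continuous and uniformly close to $(F^{\mathsf T})^{-1}v_0$, where $v_0$ is evaluated at the endpoint. The hypotheses of Lemma~\ref{lem:turn} were satisfied with a fixed margin, so the same contradiction follows.
\end{proof}

\section{The Generalized Brachistochrones}\label{sec:gen}

\begin{definition}
A path $\alpha=T\nu\in\G$ is a \emph{generalized brachistochrone} if, for some $\Lambda\in T_q^*\M_0$, it satisfies Pontryagin's maximum condition
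\begin{equation}\label{eq:PMP}
\psi(s)\big(X_{\nu(s)}\big)=\max_{|e|=1}H_s(e)=1\qquad\text{for almost every }s.
\end{equation}
\end{definition}

Following \cite{DM}, we call $\alpha\in\G$ \emph{noncritical} if there are a neighborhood $\mathcal N$ of $\alpha$, numbers $\delta,c_0>0$, and a continuous map $\mathcal H:\mathcal N\times[0,\delta]\to\G$ with
\begin{equation}\label{eq:slope}
d(\mathcal H(\beta,r),\beta)\le r,\qquad T(\mathcal H(\beta,r))\le T(\beta)-c_0r.
\end{equation}
Otherwise $\alpha$ is \emph{critical}. Local minimizers are critical.

\begin{proposition}\label{prop:crit}
A critical point $\alpha\in\G$ with $\theta(1)\ne0$ is a generalized brachistochrone.
\end{proposition}

\begin{proof}
Suppose that some $\alpha_1\in\U$ has $\dd E(\alpha)(\alpha_1-\alpha)=0$ and $T(\alpha_1)<T(\alpha)$. For $\beta\in\G$ near $\alpha$ put $\beta_r=\beta+r(\alpha_1-\beta)$. Then $T(\beta_r)\le T(\beta)-c_0r$. By Lemma~\ref{lem:end}, the distance from $E(\beta_r)$ to $q$ is at most $o(1)\,r$ as $(\beta,r)\to(\alpha,0)$. Append to $\beta_r$ the traversal of the short geodesic from $E(\beta_r)$ to $q$. Since $\theta(1)\ne0$, this is a continuous operation which changes $T$, and moves the path, by at most $o(1)\,r$. After rescaling $r$ we get \eqref{eq:slope}, a contradiction.

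So the convex set of pairs $(\dd E(\alpha)(\beta-\alpha),\,T(\beta)-T(\alpha))$, $\beta\in\U$, misses the ray $\{0\}\times\,]-\infty,0[$. By separation there is $(\Lambda,h)\ne0$, with $h\ge0$, such that
\[
\Lambda\big(\dd E(\alpha)(\beta-\alpha)\big)\le h\,\big(T(\beta)-T(\alpha)\big)\qquad\text{for all }\beta\in\U.
\]
Apply \eqref{eq:dE}. Taking $T(\beta)=T(\alpha)$ gives the first equality in \eqref{eq:PMP}. Taking for $\beta$ the multiples of $\alpha$ gives $\int_0^1\max H_s\,\dd s=h$. For an autonomous system, the maximum condition implies that $\max H_s$ is constant \cite[Ch.~12]{AS}. So $h=\max H_1$. Finally $H_1(e)=\rho\,\Lambda(\dd\pi\,e)$ with $\rho\ne0$. Hence $h=0$ would force $\Lambda=0$, and we can normalize $h=1$.
\end{proof}

Write $H_s(e)=\mathrm{const}+b\cdot e-e\cdot Me$, with $M$ symmetric. If $e_0$ is a critical point of $H_s$ on the sphere, then $b-2Me_0=2\varkappa e_0$ for a number $\varkappa$. Expanding gives an identity familiar from trust region methods:
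\begin{equation}\label{eq:L}
H_s(e_0)-H_s(e)=(e-e_0)\cdot L(e-e_0)\quad(|e|=1),\qquad L=M+\varkappa\,\mathrm{Id}.
\end{equation}
Along a brachistochrone $\psi=P+\mu\,\dd\chi$, so $M=\mu\rho^2K$ and $b=\rho P^\perp-\mu\rho\chi a$. Then \eqref{eq:P} gives
\begin{equation}\label{eq:Lmu}
L=\tfrac12\rho^2\,(2\mu K-\ell\,\mathrm{Id}).
\end{equation}
Thus a brachistochrone satisfies \eqref{eq:PMP} exactly when $L\ge0$ along it.

We call an instant $s$ \emph{regular} if $H_s$ has a critical point with $L$ positive definite. A generalized brachistochrone is \emph{regular} if $\theta>0$ along it and all instants are regular.

\begin{proposition}\label{prop:reg}
A regular generalized brachistochrone is a smooth brachistochrone. Every generalized brachistochrone with $\theta(1)\ne0$ ends with an arc that is a smooth brachistochrone. Under {\rm(S)} or {\rm(RW)}, the brachistochrones are exactly the generalized brachistochrones along which $\theta>0$, and all of them are regular.
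\end{proposition}

\begin{proof}
At a regular instant, \eqref{eq:L} shows that $e_0$ is the unique maximum point and is nondegenerate. So regularity is an open condition, and $e_0$ is a smooth function of $\psi(s)\in T^*\Z$. On an interval of regular instants we have $\nu=j(e_0)$, and $\psi$ solves a smooth differential equation. Stationarity follows from \eqref{eq:dE} and \eqref{eq:PMP}. The instant $s=1$ is regular, because there $M=0$ and $b\ne0$. This proves the first two claims; if $\theta(1)<0$, replace $(\theta,e)$ by $(-\theta,-e)$ on the final arc.

By \eqref{eq:ellS}, \eqref{eq:ellRW} and \eqref{eq:Lmu}, a brachistochrone has $L=\frac12\mathrm{Id}$ under (S), and $L=\frac12\rho|P^\perp|\,\mathrm{Id}$ under (RW). So it is regular. For a generalized brachistochrone with $\theta>0$, these formulas and \eqref{eq:ellRW} bound $L$ from below on any final interval of regular instants. The maximal such interval is therefore closed as well as open in $[0,1]$.
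\end{proof}

\section{The Second Variation and the Index Theorem}\label{sec:index}

Homology is singular, with coefficients in a field $\mathcal K$. The \emph{critical groups} of $\alpha\in\G$ are
\[
C_*(\alpha)=H_*\big(\{T<c\}\cup\{\alpha\},\{T<c\}\big),\qquad c=T(\alpha),
\]
with sublevels taken in $\G$. By excision they can be computed in any neighborhood of $\alpha$. Such a neighborhood contains paths whose velocities are far from those of $\alpha$, so the usual Morse lemma does not apply.

Let $\alpha_0=T_0\,j(e_0)$ be a regular brachistochrone. Use a chart centered at $q$, and put $F=T-\Lambda\cdot E$, with $T$ extended linearly to $L^2$. Let $\Delta_s(\nu)$ be the average of $(e-e_0)\cdot L(e-e_0)$ for a measure with moments $\nu$. By \eqref{eq:dE}, \eqref{eq:PMP} and \eqref{eq:L},
\begin{equation}\label{eq:gap}
\dd F(\alpha_0)(T\nu)=T\int_0^1\Delta_s(\nu(s))\,\dd s .
\end{equation}
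Let $\mathbb H$ be the Hilbert space of pairs $\zeta=(\delta T,w)$, with $w\in L^2([0,1],\R^n)$ and $w\perp e_0$. The corresponding variation of the control is $\hat\zeta=\delta T\,j(e_0)+T_0\,\dd j(e_0)w$. By \eqref{eq:gap}, $(T,e)\mapsto F(Tj(e))$ has a critical point at $(T_0,e_0)$, with Hessian
\[
I(\zeta,\zeta)=2T_0\int_0^1w\cdot Lw\,\dd s+\dd^2F(\alpha_0)(\hat\zeta,\hat\zeta).
\]
The restriction of $I$ to $\mathbb H_0=\{\zeta:\dd E(\alpha_0)\hat\zeta=0\}$ is the Hessian of the travel time on trial paths, extended by continuity. Its index $m(\alpha_0)$ is the \emph{Morse index}. It is finite, since $I$ is a compact perturbation of a coercive form. We call $\alpha_0$ \emph{nondegenerate} if $I|_{\mathbb H_0}$ has trivial kernel.

\begin{theorem}[Index Theorem]\label{thm:index}
If $\alpha_0$ is regular and nondegenerate, then $C_i(\alpha_0)=\mathcal K$ for $i=m(\alpha_0)$, and $C_i(\alpha_0)=0$ otherwise.
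\end{theorem}

\begin{proof}
Choose a maximal negative definite subspace $V_-\subset\mathbb H_0$ consisting of smooth elements. By nondegeneracy, $I$ is positive definite on the $I$-orthogonal complement of $V_-$ in $\mathbb H_0$. By the proof of Proposition~\ref{prop:mult} there is an $n$-dimensional space $V_c$ of smooth elements on which $\zeta\mapsto\dd E(\alpha_0)\hat\zeta$ is an isomorphism. Put $V=V_-\oplus V_c$.

\smallskip
\emph{Step 1: local coordinates.} Rotations of $\R^n$ act linearly on $\V$ and preserve $\mathcal C$. For $\zeta=(\delta T,w)\in V$ let $R_\zeta$ be the operator on controls that applies the rotation $\exp(we_0^{\mathsf T}-e_0w^{\mathsf T})$ at each instant and multiplies by $\exp(\delta T/T_0)$. It is a weakly continuous linear operator preserving $\U$, with inverse $R_{-\zeta}$. The differential of $\zeta\mapsto R_\zeta\alpha_0$ at $0$ is $\zeta\mapsto\hat\zeta$.

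For $\alpha$ near $\alpha_0$ there is a unique covector $\Lambda(\alpha)$ such that the differential at $0$ of
\[
\zeta\longmapsto T(R_\zeta\alpha)-\Lambda(\alpha)\cdot E(R_\zeta\alpha)
\]
vanishes on $V_c$. Let $\Theta(\alpha)\in V_-^*$ be the restriction of this differential to $V_-$. The map $\Theta$ is smooth near $\alpha_0$ in $L^2$. We have $\Lambda(\alpha_0)=\Lambda$, $\Theta(\alpha_0)=0$, and
\begin{equation}\label{eq:dTheta}
\dd\Theta(\alpha_0)\hat\zeta=I(\zeta,\cdot)|_{V_-}\qquad(\zeta\in\mathbb H).
\end{equation}
Indeed, the derivative of $\Lambda(\alpha)$ does not contribute, because $V_-\subset\mathbb H_0$. For smooth $\zeta$, what remains is a mixed second derivative of $F$ along a family of controls of the form $Tj(e)$. The general case follows by density.

By Lemma~\ref{lem:end}, the map $(E,\Theta)(R_{-\zeta}\alpha)$ and its derivative in $\zeta$ are continuous in $(\zeta,\alpha)$ for the distance $d$. By \eqref{eq:dTheta} that derivative is invertible at $(0,\alpha_0)$. So for $\alpha\in\U$ near $\alpha_0$ there is a unique small $\zeta(\alpha)\in V$, continuous in $\alpha$, such that
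\[
\mathfrak r(\alpha)=R_{-\zeta(\alpha)}\alpha\quad\text{lies in}\quad\Sigma=\{\beta\in\G:\Theta(\beta)=0\}.
\]
The maps $\mathfrak r_r(\beta)=\mathfrak r((1-r)\beta+r\alpha_0)$, $0\le r\le1$, contract a neighborhood of $\alpha_0$ in $\Sigma$ to $\alpha_0$, and they fix $\alpha_0$.

Similarly, for small $y\in V_-$ and $\beta\in\Sigma$ near $\alpha_0$, there is a unique small $v(y,\beta)\in V_c$ with $R_{y+v}\beta\in\G$. The map $(y,\beta)\mapsto R_{y+v}\beta$ is a local homeomorphism from $V_-\times\Sigma$ to $\G$ at $(0,\alpha_0)$. Its inverse is given by the $V_-$-component of $\zeta(\alpha)$ and by $\mathfrak r(\alpha)$.

Let $f(y,\beta)$ be the function $T-T_0$ in these coordinates. Since $\Theta(\beta)=0$, we have $\partial_yf(0,\beta)=0$. The Hessian $\partial_y^2f$ is continuous by Lemma~\ref{lem:end}, and equals $I|_{V_-}$ at $(0,\alpha_0)$. So near that point $f$ decreases along the rays of $V_-$, and
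\begin{equation}\label{eq:concave}
f(y,\beta)\le f(0,\beta)-c_0|y|^2.
\end{equation}

\smallskip
\emph{Step 2: $f(0,\beta)\ge0$ near $\alpha_0$.} We use Hestenes' indirect method. Suppose that $\beta_i=T_i\nu_i\in\Sigma$ converge to $\alpha_0$, with $T_i<T_0$. Put
\[
\delta_i=\beta_i-\alpha_0,\qquad\epsilon_i=\|\delta_i\|_{L^2},\qquad G_i=\dd F(\alpha_0)\delta_i=T_i\int_0^1\Delta_s(\nu_i)\,\dd s.
\]
Since $L$ is uniformly positive, $|\nu-j(e_0)|^2\le C\Delta_s(\nu)$. Hence
\begin{equation}\label{eq:eps}
\epsilon_i^2\le C\big(|T_i-T_0|^2+G_i\big).
\end{equation}
As $\delta_i\to0$ weakly, $G_i\to0$, and so $\epsilon_i\to0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0>T_i-T_0=G_i+\tfrac12\,\dd^2F(\alpha_0)(\delta_i,\delta_i)+o(\epsilon_i^2).
\end{equation}
In particular $G_i=O(\epsilon_i^2)$.

Let $\bar e_i$ be the $\R^n$-component of $\nu_i$, and let $w_i$ be its projection on $e_0^\perp$. Averaging the Taylor expansion of $j$ on the sphere gives
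\[
\nu_i-j(e_0)=\dd j(e_0)w_i+O(\Delta_s(\nu_i)),
\]
and the remainder is $O(\epsilon_i^2)$ in $L^1$. Along a subsequence $(T_i-T_0,w_i)/\epsilon_i$ converges weakly to some $\zeta=(\delta T,w)\in\mathbb H$. Then $\delta_i/\epsilon_i\to\hat\zeta$ and $(\bar e_i-e_0)/\epsilon_i\to w$, weakly in $L^2$. By Jensen's inequality $\Delta_s(\nu_i)\ge(\bar e_i-e_0)\cdot L(\bar e_i-e_0)$, so
\[
\liminf G_i/\epsilon_i^2\ge T_0\int_0^1w\cdot Lw\,\dd s.
\]
Since $\dd^2F(\alpha_0)$ is weakly continuous, \eqref{eq:taylor} gives $I(\zeta,\zeta)\le0$.

Linearizing $E(\beta_i)=q$ and $\Theta(\beta_i)=0$, and using \eqref{eq:dTheta}, we see that $\zeta$ lies in $\mathbb H_0$ and is $I$-orthogonal to $V_-$. Therefore $\zeta=0$. But then $T_i-T_0=o(\epsilon_i)$, and $G_i=o(\epsilon_i^2)$ by \eqref{eq:taylor}. This contradicts \eqref{eq:eps}.

\smallskip
\emph{Step 3: the homology.} Work in a product neighborhood $\mathbb B\times\Sigma'$, with $\mathbb B$ a ball in $V_-$. By \eqref{eq:concave}, $\iota(y)=(y,\alpha_0)$ is a map of pairs
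\[
\iota:(\mathbb B,\mathbb B\setminus\{0\})\longrightarrow\big(\{f<0\}\cup\{(0,\alpha_0)\},\{f<0\}\big).
\]
By Step 2 the projection onto $y$ is a left inverse, so $\iota_*$ is injective.

Define $\omega(\beta)\ge0$ by $c_0\,\omega(\beta)^2=\max_rf(0,\mathfrak r_r\beta)$. This function is continuous and vanishes at $\alpha_0$. Starting from a smaller neighborhood, move each point $(y,\beta)$ of $\{f<0\}$ in two stages. First increase $|y|$ radially by $\omega(\beta)$. Then move $\beta$ to $\alpha_0$ by $\mathfrak r_r$. The function $f$ stays negative, by monotonicity along rays and by \eqref{eq:concave}. The homotopy extends continuously by fixing $(0,\alpha_0)$.

So the inclusion of the smaller pair, which is an isomorphism in homology by excision, factors through $\iota$ up to homotopy. Hence $\iota_*$ is also onto, and $C_*(\alpha_0)\cong H_*(\mathbb B,\mathbb B\setminus\{0\})$.
\end{proof}

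\section{The Morse Relations and the Multiplicity Theorem}\label{sec:morse}

We use the following assumptions, none of which involves a symmetry.
\begin{itemize}
\item[(H1)] For each $c$, the trajectories of the paths in $\G$ with $T\le c$ lie in a compact subset of $\Z$.
\item[(H2)] No path in $\G$ arrives at rest: $\theta(1)\ne0$.
\item[(H3)] Along the trajectory of every control in $\U$ we have $\theta>0$, and from each of its states every slide can be traversed.
\end{itemize}
Note that (H3) implies (H2). Concrete cases are given in Remark~\ref{rem:examples}.

Let $\Omega$ be the space of continuous curves from $q_0$ to $q$ in $\M_0$, and let $\Phi:\G\to\Omega$ be the continuous map $\alpha\mapsto\pi\circ z_\alpha$. Put $P_\alpha(\lambda)=\sum_i\dim C_i(\alpha)\,\lambda^i$. Formal series have coefficients in $\mathbb N\cup\{+\infty\}$.

\begin{theorem}\label{thm:morse}
Assume {\rm(H1)} and {\rm(H2)}.
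\begin{enumerate}
\item For each homotopy class in $\Omega$ that meets $\Phi(\G)$, the least travel time in that class is attained by a generalized brachistochrone.
\item If each sublevel of $T$ contains finitely many generalized brachistochrones, there is a formal series $Q$ such that
\begin{equation}\label{eq:morse}
\sum_\alpha P_\alpha(\lambda)=\sum_{i\ge0}\dim H_i(\G)\,\lambda^i+(1+\lambda)Q(\lambda),
\end{equation}
where $\alpha$ runs over the generalized brachistochrones. Each regular nondegenerate one contributes $\lambda^{m(\alpha)}$.
\item If {\rm(H3)} holds, then $\Phi$ induces an isomorphism $H_*(\G)\cong H_*(\Omega)$. If moreover $\M_0$ is not contractible, there is a sequence of generalized brachistochrones from $p$ to $\gamma$ whose travel times tend to infinity.
\end{enumerate}
\end{theorem}

Parts (1) and (3) require neither isolation nor nondegeneracy. We shall use the following case of Corvellec's second deformation lemma \cite{Co1,Co2}.

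\begin{lemma}\label{lem:def}
Let $T$ be a continuous function on a metric space, with compact sublevels $\{T\le c\}$, and define critical points by means of \eqref{eq:slope}. Let $c<c'\le+\infty$. Suppose that there is no critical value in $]c,c'[$, and that the set $\mathrm{Cr}_c$ of critical points at level $c$ is finite, possibly empty. Then the inclusion of $\{T<c\}\cup\mathrm{Cr}_c$ in $\{T<c'\}$ is a homotopy equivalence.\qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Take a sequence in $\G$ with $T\le c$. A subsequence converges weakly, and by (H1) and the Ascoli theorem we may assume that the trajectories converge uniformly. The limit solves the limit equation and ends over $q$. It has $T>0$ because $q\ne q_0$, and it lies in $\U$ because $\mathcal C$ is closed and convex. So the sublevels are compact. The preimage under $\Phi$ of a homotopy class is open and closed, so (1) follows from Proposition~\ref{prop:crit}.

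\smallskip
For (2), note that a noncritical point has trivial critical groups. Indeed, \eqref{eq:slope} deforms the pair in a small neighborhood into $\{T<c\}$, so the excision isomorphism is zero. By Proposition~\ref{prop:crit} it suffices to sum over critical points.

Let $c_1<c_2<\dots$ be the critical values, followed by $+\infty$ if there are finitely many. The open sets $\G_l=\{T<c_l\}$ exhaust $\G$, and $\G_1$ is empty. By Lemma~\ref{lem:def} and excision,
\[
H_*(\G_{l+1},\G_l)\cong\bigoplus_{\alpha\in\mathrm{Cr}_{c_l}}C_*(\alpha).
\]
Let $Q_i$ and $N_i$ be the sums over $l$ of the dimensions of the kernel and of the cokernel of $H_i(\G_l)\to H_i(\G_{l+1})$. The exact sequences of the pairs give $\sum_\alpha\dim C_i(\alpha)=N_i+Q_{i-1}$. Since $H_i(\G)$ is the direct limit of the $H_i(\G_l)$, we have $N_i=\dim H_i(\G)+Q_i$. This is \eqref{eq:morse}, and the last claim of (2) is Theorem~\ref{thm:index}.

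\smallskip
For (3), let $c$ range over a compact subset of $\Omega$. For large $N$ the broken geodesic $b_N(c)$ through the points $c(i/N)$ is defined, and $b_N$ is homotopic to the inclusion \cite[\S\S16--17]{Mi}. By (H3) we can traverse $b_N(c)$, obtaining a path $\Psi_N(c)\in\G$ that depends continuously on $c$. The curve $b_N(c)$ is $\Phi\Psi_N(c)$ composed with the normalized proper time function of the traversal. Deforming that function linearly to the identity shows that $\Phi\Psi_N$ is homotopic to the inclusion. Hence $\Phi_*$ is onto.

Now let $\alpha$ range over a compact subset of $\G$. For $r\in[0,1]$ let $c_{\alpha,r}$ be the restriction of $\Phi(\alpha)$ to $[r,1]$, reparameterized on $[0,1]$. These curves form a compact family. For large $N$, follow $\alpha$ up to the instant $r$ and then traverse $b_N(c_{\alpha,r})$. By (H3) this is a homotopy in $\G$ from $\Psi_N\Phi$ to the inclusion. So if the image under $\Phi$ of a cycle is a boundary, applying $\Psi_N$ with $N$ large shows that the cycle is a boundary. Hence $\Phi_*$ is injective.

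Suppose finally that all critical values are less than some $c$. By Lemma~\ref{lem:def}, the homology of $\Omega$ is carried by the compact set $\Phi(\{T\le c\})$. On this set $b_N$ factors through a compact part of a finite dimensional manifold of broken geodesics. So $H_*(\Omega)$ has finite total dimension, for every field. In particular $\pi_1(\M_0)$ is finite.

By Serre's theorem \cite{Se}, a simply connected manifold with nonzero reduced homology over a field has loop space homology over that field in infinitely many degrees. So the universal cover of $\M_0$ is acyclic over every field, hence contractible. A nontrivial finite group cannot act freely on a contractible manifold. Thus $\M_0$ is contractible.
\end{proof}

\begin{remark}\label{rem:examples}
Assumptions (H1)--(H3) hold, for every observer $\gamma$, in the following two cases. We place $p$ at $t=0$.

(a) \emph{Freely falling observers, with any $k>1$.} Let $g=-\dd t^2+g_t$, with $g_0$ complete. Suppose that $\|K\|\le\kappa_0(t)$ for $t\ge0$, with $\kappa_0$ continuous, and that $Z(t)=\exp\int_0^t\kappa_0$ satisfies $\int_0^\infty Z^{-2}\,\dd t=\infty$. Put $\rho_0=\sqrt{k^2-1}$. By \eqref{eq:energy}, along generalized paths,
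\[
\rho_0/Z\le\rho\le\rho_0Z,\qquad\text{and also}\qquad Z^{-2}g_0\le g_t\le Z^2g_0.
\]
Hence $\dd\tau/\dd t\ge1/(kZ)$, which gives (H1). The $g_0$-speed along a slide, per unit of $t$, is at least $\rho_0/(kZ^2)$, which gives (H3). This case includes the metrics of Theorem~\ref{thm:none} and their toral quotients. So an observer may be reached by no brachistochrone and yet by infinitely many generalized ones.

(b) \emph{An arbitrary non-stationary era, with $k$ large.} Let $\M_0$ be compact, let the slices $\{t\}\times\M_0$ be spacelike, and let $\partial_t$ be Killing for $t\ge t_1$. On $\{0\le t\le t_1\}$ the quantity $|\dd\theta/\dd t|$ is bounded independently of $k$. Afterwards $\chi\sqrt{-\ip{\partial_t}{\partial_t}}$ is constant. So for large $k$ the variable $\theta$ stays in a compact subset of $]0,\infty[$, and (H1)--(H3) follow.
\end{remark}

\begin{remark}
Under (S) and (H3), if all brachistochrones are nondegenerate, Proposition~\ref{prop:reg} turns \eqref{eq:morse} into the Morse relations of \cite{GPT}. Two questions are not settled here. If the particle can come to rest on the way, as it can at the boundary of the potential well in \cite{GPT}, then (1) and (2) apply but we have not computed $H_*(\G)$. Also, we have not shown that the finiteness assumption in (2) is generic.
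\end{remark}

\appendix
\section{A Minimum That Is Not Attained by Any Slide}\label{sec:app}

We show that a minimizer may require genuinely measure valued directions. On $\R\times\R^n$ let $U=\partial_t$ and
\[
g=-\dd t^2+\exp\big(-2\beta(t)\phi(x_1)\big)\,\dd x_1^2+\dd x_2^2+\dots+\dd x_n^2.
\]
Here $\phi$ is smooth and positive, with $\phi(0)=1$ and $\phi<1$ elsewhere. The function $\beta$ is smooth, zero for $t\le0$ and constant for $t\ge1$, with $\dot\beta>0$ on $]0,1[$; it may be arbitrarily small. Take $p=(0,0)$ and $q=(0,l,0,\dots,0)$. By Remark~\ref{rem:examples}(a), $T$ has a minimum on $\G$. By Proposition~\ref{prop:dense} it equals the infimum over smooth trial paths.

Suppose that the minimum is attained by a path with a single measurable direction $e=(e_1,\dots,e_n)$, read in the normalized coordinate frame. Along it,
\[
\dd\log\rho/\dd t=\dot\beta(t)\,\phi(x_1)\,e_1^2.
\]
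Compare it with the generalized path that at time $t$ gives equal weights to the directions $(\pm e_1,\sqrt{1-e_1^2},0,\dots,0)$. This path stays on the $x_2$-axis. Its values of $\rho$ and $\dd x_2/\dd t$ are at least as large, so it reaches $q$ no later.

We have $e_1=0$ almost everywhere on $\{x_1=0\}$. So if $e_1\ne0$ on a subset of $]0,1[$ of positive measure, then $\phi(x_1)<1$ almost everywhere on that subset, and the new value of $\rho$ becomes strictly larger. Since $\dd\tau=\dd t/\chi$, the new path has a smaller travel time, which is impossible. Hence $\rho\equiv\rho_0$ along the minimizer, and $T\ge l/\rho_0$.

On the other hand, the particle can oscillate in the directions $(\pm1,0,\dots,0)$ at the origin until $t=1$, and then move straight to $q$. This takes a time at most $1+l\exp(-\beta(1))/\rho_0$, which is less than $l/\rho_0$ for large $l$. So for large $l$ no slide, even with corners, attains the least travel time.

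\end{document}
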